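\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\newcommand{\eps}{\epsilon}
\newcommand{\teps}{\tilde\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Nor}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\tO}{\widetilde O}
\newcommand{\tM}{\widetilde M}
\newcommand{\tx}{\tilde x}
\newcommand{\hE}{\widehat E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Down}{\mathsf{Downweight}}
\newcommand{\Filter}{\mathsf{Filter}}

\title{Robust Sub-Gaussian PCA in $\tO(nd)$ Time,\\ with Sharp Error at Every Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
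\maketitle

\begin{abstract}
We are given $\eps$-corrupted samples from a sub-Gaussian distribution on $\R^d$, whose covariance $\Sigma$ has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and relative gap $g=1-\lambda_2/\lambda_1$. From $n=O(d/(\eps\log\eps^{-1})^2)$ samples we compute, in time $nd\cdot\mathrm{polylog}(nd)$, a unit vector $u$ with
\[u^\top\Sigma u\ge\lambda_1-O\Big(\eps\log\frac{e}{g+\eps}\Big)\lambda_2 .\]
The previous guarantee was an error of $O(\eps\log\eps^{-1})\lambda_1$ in time $\tO(nd/\eps^2)$. For every $g$, our error is optimal up to a constant among efficient statistical query algorithms with subquadratic sample complexity. We also compute $k$ components in time $\tO(ndk)$, with an error governed by the eigenvalues near index $k$ and not by the largest ones. No runtime depends on a gap or a condition number.
\end{abstract}

\section{Introduction}

This paper asks how quickly, and how accurately, principal components can be extracted from corrupted data. Let $\Sigma\neq0$ be the covariance of a sub-Gaussian distribution, with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$. We see $n$ samples, of which an adversary has replaced an $\eps$ fraction. For $U\in\R^{d\times k}$ with orthonormal columns, define
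\[\loss(U):=\sum_{i\le k}\lambda_i-\Tr(U^\top\Sigma U),\qquad\text{and write}\qquad \teps:=\eps\log\eps^{-1},\quad g:=1-\lambda_2/\lambda_1 .\]

\textbf{Problem 1: Robust top eigenvector.} For $k=1$, Jambulapati, Li and Tian \cite[Theorem 1]{JLT20} obtained loss $O(\teps)\lambda_1$ from $O(d/\teps^2)$ samples in time $\tO(nd^2/\eps)$. The time was later lowered to $\tO(nd/\eps^2)$ \cite{DKPP23}. Two shortcomings remain. First, clean data of this size can be processed in time $\tO(nd)$. Second, the guarantee does not benefit from a strong signal: it allows an angular error of $\sqrt{\teps}$ however small $\lambda_2/\lambda_1$ is. We remove both, and determine the right dependence on $\lambda_1$ and $\lambda_2$.

\textbf{Problem 2: Robust low-rank approximation.} For general $k$, the loss is the amount by which the reconstruction error $\E\|X-UU^\top X\|^2$ exceeds its optimum $\sum_{i>k}\lambda_i$. The known bound is $O(\teps)\sum_{i\le k}\lambda_i$ \cite{JKL24}. For nearly low-rank data this can be arbitrarily larger than the optimum itself. We seek a bound in which the largest eigenvalues do not appear.

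\subsection{Previous work}

\textbf{PCA with adversarial outliers.} Following \cite{XCM13}, polynomial-time algorithms with near-optimal error were given in \cite{JLT20,KSKO20}. The second algorithm of \cite{JLT20} uses a Schatten packing solver, and has loss $O(\sqrt{\teps\log d})\lambda_1$. It takes time $\tO(nd/\eps^{4.5}+ndt/\eps^{1.5})$ if at most $t$ eigenvalues are that close to $\lambda_1$. Diakonikolas, Kane, Pensia and Pittas \cite{DKPP23} obtained loss $O(\teps)\lambda_1$ in time $\tO(nd/\eps^2)$, by filtering along random vectors drawn from a high power of the empirical covariance. Deflation extends this to $k$ components in time $\tO(ndk/\eps^2)$ \cite{JKL24}. These two papers are the closest to ours. For nearly low-rank data, RANSAC-type methods have error proportional to the noise; that of \cite{CMF25} takes time exponential in the rank to return a subspace of the correct dimension.

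\textbf{Fast iterative methods.} We rely on several known ideas. One is to filter many directions at once and measure progress by a spectral potential \cite{DHL19,DKPP23}. Another is shift-and-invert with variance-reduced gradient steps \cite{JZ13,GHJ16}, which gives the $\tO(nd)$ time on clean data. Our initial pruning uses a small uniform sample, as do \cite{CLM15,CMF25}. Refining a warm start in its tangent space also appears in private PCA \cite{DS26}.

\textbf{Lower bounds.} We use the moment-matching method of \cite{DKS17}. Our instances adapt the constructions that hide a $\sqrt\eps$ shift behind an unknown covariance, developed for regression and mean estimation in \cite{DKS19,DKK22,ABCS26}.

\subsection{Our results}

Constants depend only on the sub-Gaussian parameter $c$ of Assumption~\ref{as:main}. The notation $\tO$ hides powers of $\log(nd/\delta)$ and nothing else.

\begin{theorem}\label{thm:one}
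Under Assumption~\ref{as:main}, there is an algorithm running in time $\tO(nd)$ which, with probability at least $1-\delta$, returns a unit vector $u$ with
\[\loss(u)\le C\eps\log\Big(\frac e{g+\eps}\Big)\lambda_2 .\]
\end{theorem}

The sample size is that of \cite{JLT20}, which is optimal in the worst case over $\Sigma$. The algorithm is not told $g$. If $g>0$, the squared sine of the angle between $u$ and the top eigenvector is at most $\loss(u)/(\lambda_1-\lambda_2)$. When $\lambda_1\ge2\lambda_2$ this is $O(\eps\lambda_2/\lambda_1)$, where earlier results give $O(\teps)$.

\begin{theorem}\label{thm:k}
Under Assumption~\ref{as:main}, for every $1\le k<d$ there is an algorithm running in time $\tO(ndk)$ which, with probability at least $1-\delta$, returns an orthonormal $U\in\R^{d\times k}$ with
\[\loss(U)\le C\teps k\,\lambda_{k+1-\lfloor C\teps k\rfloor}.\]
\end{theorem}

The right side is always $O(\teps)\sum_{i\le k}\lambda_i$, so this contains the sub-Gaussian guarantee of \cite{JKL24}. Put $j=\lfloor C\teps k\rfloor$. If $j=0$, the reconstruction error is within a factor $1+C\teps k$ of optimal. If $j\ge1$, it is at most that of the best subspace of dimension $k-2j$.

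It is natural to hope for a smaller error in Theorem~\ref{thm:one}, and for no index shift in Theorem~\ref{thm:k}. We rule out both for statistical query (SQ) algorithms. Such an algorithm learns expectations of $[-1,1]$-valued functions up to a tolerance $\tau$, which corresponds to $\tau^{-2}$ samples. The expectations are taken under a distribution within total variation distance $\eps$ of the true one.

\begin{theorem}\label{thm:lb}
Let $c$ be a large enough absolute constant, fix a small enough $\eps>0$, and let $d\to\infty$.
\begin{enumerate}
\item[(a)] Fix $g\in[0,1)$ and $\omega\in(0,\frac12)$. For every SQ algorithm making at most $2^{d^{\omega/4}}$ queries of tolerance $d^{-1+\omega}$, there is an instance with relative gap $g$ on which its output has $\loss(u)=\Omega(\eps\log\frac e{g+\eps})\lambda_2$ with probability $1-o(1)$.
\item[(b)] Let $k=d-1$. For every SQ algorithm making at most $2^{d^{1/40}}$ queries of tolerance $d^{-0.6}$, there is an instance on which its output has $\loss(U)\ge\frac12d^{0.2}k\lambda_{k+1}$ with probability $1-o(1)$.
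\end{enumerate}
\end{theorem}

Part (b) shows that some index shift is needed. For $k>1$ we do not know whether the size of our shift, or the factor $\teps k$, is best possible.

Section~\ref{sec:fast} attains loss $O(\teps)\lambda_1$ in time $\tO(nd)$. Sections~\ref{sec:k}, \ref{sec:gap} and~\ref{sec:lb} then prove Theorems~\ref{thm:k}, \ref{thm:one} and~\ref{thm:lb}, in that order.

\section{Preliminaries}\label{sec:prelim}

\textbf{General notation.} We write $\|\cdot\|$ for the Euclidean or operator norm, $\ip xy=\Tr(x^\top y)$, and $\|x\|_A^2=\Tr(x^\top Ax)$, for vectors and matrices alike. Also $a_+=\max(a,0)$, $P^\perp=I-P$ for an orthogonal projector $P$, and $\|A\|_{(k)}$ is the sum of the $k$ largest eigenvalues of $A$. We count exact arithmetic operations, and charge $O(m^3)$ for an $m\times m$ eigendecomposition. Each randomized subroutine is run with failure probability $(\delta/nd)^{C}$ for a large $C$, and we condition on all of them succeeding.

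\textbf{Matrices.} We use two standard randomized tools.

\begin{fact}[Johnson--Lindenstrauss, \cite{DG03}]\label{f:jl}
Let $R\in\R^{d\times m}$ have independent $\Nor(0,1/m)$ entries, for a suitable $m=\tO(\xi^{-2})$. Given $\mathrm{poly}(nd)$ fixed vectors, $R^\top$ preserves all their norms within a factor $1\pm\xi$.
\end{fact}

\begin{fact}[Subspace iteration, \cite{HMT11,MM15}]\label{f:eig}
For $M\succeq0$ and $j\ge1$, a number in $[\lambda_{j+1}(M),2\lambda_{j+1}(M)]$ can be computed with $\tO(j)$ matrix-vector products and $\tO(dj^2)$ further time.
\end{fact}

The next lemma rests on a trace inequality from \cite{JLT20}. Fix $q=\lceil\log_2d\rceil$.

\begin{lemma}\label{l:trace}
Suppose $0\preceq N'\preceq N$ and $\ip{N'}{N^{2q}}\le\frac14\|N\|\Tr N^{2q}$. Then $\Tr N'^{2q+1}\le\frac12\Tr N^{2q+1}$. Hence $3q+1$ consecutive steps of this kind at least halve the operator norm.
\end{lemma}
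\begin{proof}
If $v$ is a unit eigenvector of $N'$ with eigenvalue $a$, Jensen's inequality gives $v^\top N^{2q}v\ge a^{2q}$. So $\Tr N'^{2q+1}\le\ip{N'}{N^{2q}}$. The power mean inequality gives $\Tr N^{2q+1}\ge d^{-1/(2q)}\|N\|\Tr N^{2q}\ge\frac12\|N\|\Tr N^{2q}$. For the last claim, use $\|N\|^{2q+1}\le\Tr N^{2q+1}\le2^q\|N\|^{2q+1}$.
\end{proof}

\textbf{Distributions.} We use the corruption model and sample size of \cite{JLT20}.

\begin{assumption}\label{as:main}
The distribution $\mathcal D$ on $\R^d$, $d\ge2$, has mean zero and covariance $\Sigma$, and $\E e^{\ip vX}\le e^{c\,v^\top\Sigma v/2}$ for all $v$. The rate $\eps$ is below a small constant, and $n\ge C(d+\log\delta^{-1})/\teps^2$. An adversary inspects $n$ independent samples and replaces at most $\eps n$ of them, producing $X_1,\dots,X_n$. We let $G$ index the untouched points and $B$ the others.
\end{assumption}

We take $\eps n$ to be an integer. Our guarantees are unchanged if $\Sigma$ is multiplied by a scalar, so we adopt the normalization in the next lemma and condition on its conclusion. Lemmas~\ref{l:stab} and~\ref{l:filter} are standard, and are proved in Appendix~\ref{app:conc}.

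\begin{lemma}\label{l:stab}
Let $\gamma=C_0\teps$ for a large enough constant $C_0$. With probability $1-\delta/2$, after multiplying $\Sigma$ by a scalar $1-O(\teps)$, the following hold for a constant $C_1$ independent of $C_0$.
\begin{enumerate}
\item[(S1)] If $v\in[0,\frac1n]^G$ and $\sum_iv_i\ge1-3\eps$, then $\Sigma\preceq\sum_{i\in G}v_iX_iX_i^\top\preceq(1+\gamma)\Sigma$.
\item[(S2)] If $\alpha\in[\eps,1]$, $T\subseteq G$ and $|T|\le\alpha n$, then $\frac1n\sum_{i\in T}X_iX_i^\top\preceq C_1\alpha\log(e/\alpha)\Sigma$. For $\alpha\le2\eps$ the right side is at most $\gamma\Sigma$.
\end{enumerate}
\end{lemma}

Both properties survive any linear map of the data. We may therefore run our subroutines on adaptively chosen projections of the same samples.

\textbf{Filters.} For $w\in[0,\frac1n]^n$ let $M(w)=\sum_iw_iX_iX_i^\top=M_G(w)+M_B(w)$, split according to $G$ and $B$. Call $w$ \emph{safe} if $\sum_G(\frac1n-w_i)\le\sum_B(\frac1n-w_i)$. Safe vectors form a convex set containing the uniform weights, and put mass at least $1-2\eps$ on $G$. By (S1),
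\begin{equation}\label{eq:safe}
\Sigma\preceq M_G(w)\preceq(1+\gamma)\Sigma\qquad\text{for all safe }w.
\end{equation}

\begin{lemma}\label{l:filter}
Given safe $w$ and scores $a_i\ge0$, the following take time $O(n\log n)$.
\begin{enumerate}
\item[(a)] Given $\beta\ge\sum_Gw_ia_i$, $\Down$ returns safe $w'\le w$ with $\sum_iw_i'a_i\le2\beta$.
\item[(b)] If $a_i=X_i^\top YX_i$ for some $Y\succeq0$, $\Filter$ returns safe $w'\le w$ with $\ip{M_B(w')}Y\le4\gamma\ip\Sigma Y$. It also returns a number between $\ip\Sigma Y$ and $(1+2\gamma)\ip\Sigma Y$.
\end{enumerate}
\end{lemma}

\section{Robust PCA via resolvent filtering}\label{sec:fast}

This section removes the polynomial dependence on $\eps^{-1}$ from the runtime.

\begin{proposition}\label{p:fast}
In time $\tO(nd)$ one can compute safe $w$, a number $\ell$ and a unit vector $u$ such that $M(w)\preceq\ell I$ and $u^\top\Sigma u\ge(1-O(\gamma))\ell$. In particular $\lambda_1\le\ell\le(1+O(\gamma))\lambda_1$.
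\end{proposition}

In \cite{DKPP23}, each filtering round lowers a potential by a factor $1-\Omega(\gamma)$. The obstacle to larger steps is that removing outliers moves the top eigenspace and exposes other outliers. We choose our filtering directions by a concave program which anticipates the removal.

\subsection{A penalized resolvent}

Suppose the data are scaled so that $A(w):=I-M(w)\succeq sI$, with $\gamma\le s\le1$. This persists when $w$ decreases. For $b,x\in\R^{d\times m}$, $\theta\in[0,1]$ and a threshold $t\ge0$, define
\[F_{w,\theta,b}(x):=2s\ip bx-\|x\|_{A(w)}^2-\theta\sum_iw_ie_i(x)^2,\qquad e_i(x):=(\|x^\top X_i\|-t)_+ .\]
At $\theta=0$ the maximizer is $N(w)b$, where $N(w):=sA(w)^{-1}\preceq I$. At $\theta=1$ the quadratic contribution of each sample is replaced by a Huber loss. Appendix~\ref{app:fast} proves the following by variance reduction.

\begin{lemma}\label{l:solve}
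The maximizer $x^\star$ of $F=F_{w,\theta,b}$ has $\|x^\star\|_F\le\|b\|_F$, and $F(x)\ge F(x^\star)-\|x-x^\star\|_F^2$ for all $x$. A point within distance $\xi\|b\|_F$ of $x^\star$ can be found in time $\tO(ndm\log\xi^{-1})$.
\end{lemma}

Fix $b\in\R^{d\times d}$ with $\|b\|_F\le1$, and put $\Phi(w,\theta)=\max_xF_{w,\theta,b}(x)\in[0,s]$. Solving a problem with $d$ columns is too slow, so we replace $b$ by a sketch $bR$. The maximizer is not linear in $b$, and Fact~\ref{f:jl} does not apply to it directly. Our key lemma shows that it still identifies which points to remove, so that the penalty can be halved at little cost.

\begin{lemma}\label{l:key}
Let $\xi\le\frac1{10}$, and draw $R$ as in Fact~\ref{f:jl}. Suppose $\tx$ maximizes $F_{w,\theta,bR}$ up to additive error $\xi s$. Then $\Phi(w,\theta)\le F_{w,\theta,bR}(\tx)+O(\xi s)$, and for all $0\le w'\le w$,
\[\Phi(w',\theta/2)\le\Phi(w,\theta)+2\theta\sum_iw_i'e_i(\tx)^2+O(\xi s).\]
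\end{lemma}
\begin{proof}
Write $A=A(w)$ and $\Phi=\Phi(w,\theta)$. Let $x^\star$ attain $\Phi$, and let $e_i^\star=e_i(x^\star)$. Let $f_i$ be the vector of norm $\theta e_i^\star$ in the direction of $x^{\star\top}X_i$. The optimality condition is $sb=Ax^\star+\sum_iw_iX_if_i^\top$. Substituting it in the objective gives
\begin{equation}\label{eq:value}
\Phi=\|x^\star\|_A^2+\theta\sum_iw_i(2te_i^\star+e_i^{\star2}).
\end{equation}
For any $R'$ and $x$ of compatible sizes, it also gives
\begin{equation}\label{eq:dual}
2s\ip{bR'}x-\|x\|_A^2\le\|x^\star R'\|_A^2+2\sum_iw_i\|R'^\top f_i\|\,(t+e_i(x)).
\end{equation}

First take $R'=I$ and abbreviate $e_i=e_i(x)$. We have $\|x\|_{A(w')}^2\ge\|x\|_A^2+\theta\sum_i(w_i-w_i')e_i^2$. Hence
\[F_{w',\theta/2,b}(x)\le\|x^\star\|_A^2+2t\theta\sum_iw_ie_i^\star+\theta\sum_i(w_i-w_i')(2e_i^\star e_i-e_i^2)+\theta\sum_iw_i'(2e_i^\star e_i-\tfrac12e_i^2).\]
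Maximizing each term over $e_i$ and using \eqref{eq:value},
\begin{equation}\label{eq:halve}
\Phi(w',\theta/2)\le\Phi+\theta\sum_iw_i'e_i^{\star2}.
\end{equation}

Next apply Fact~\ref{f:jl} to the vectors $x^{\star\top}X_i$ and to the rows of $A^{1/2}x^\star$ and $b\pm x^\star$. Passing from $x^\star$ to $x^\star R/(1+\xi)$ increases neither $\|\cdot\|_A$ nor any $e_i$. By polarization, $\ip{bR}{x^\star R}=\ip b{x^\star}\pm O(\xi)$. So $F_{w,\theta,bR}(\tx)\ge\Phi-O(\xi s)$, which is the first claim. On the other hand, \eqref{eq:dual} with $R'=R$ and \eqref{eq:value} give, after completing the square,
\[F_{w,\theta,bR}(\tx)\le(1+\xi)^2\Phi-\theta\sum_iw_i\big((1+\xi)e_i^\star-e_i(\tx)\big)^2 .\]
The subtracted term is therefore $O(\xi s)$. Thus $\theta\sum_iw_i'e_i^{\star2}\le2\theta\sum_iw_i'e_i(\tx)^2+O(\xi s)$, and \eqref{eq:halve} finishes the proof.
\end{proof}

\subsection{Algorithm and analysis}

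Let $10^4\gamma\le s\le\frac12$ and $t^2=4\gamma/\eps$. Let $\xi$ be a small constant multiple of $1/\log s^{-1}$.

\begin{algorithm}[ht]
\caption{$\mathsf{ResolventFilter}(w,s)$, for safe $w$ with $M(w)\preceq(1-s)I$}\label{alg:res}
\begin{algorithmic}[1]
\STATE $N\gets N(w)$; define $b=N^q/z$ implicitly, where $\|N^q\|_F\le z\le2\|N^q\|_F$
\FOR{$\theta=1,\frac12,\frac14,\dots$ as long as $\theta>s$}
\STATE Draw a fresh $R$; find $\tx$ with $\|\tx\|_F\le2$ maximizing $F_{w,\theta,bR}$ up to error $\xi s$
\IF{$\theta=1$ and $F_{w,1,bR}(\tx)\ge s/200$}
\RETURN the normalized column of $\tx$ with largest variance estimate (Lemma~\ref{l:filter}(b))
\ENDIF
\STATE Update $w$ by $\Down$ with scores $e_i(\tx)^2$ and $\beta=4\gamma$
\ENDFOR
\RETURN $w$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{l:res}
Algorithm~\ref{alg:res} takes time $\tO(nd)$. It returns either a unit $u$ with $u^\top\Sigma u\ge1-C_2s$, for a constant $C_2\ge1$, or safe $w'\le w$ with $\ip{N(w')}{N^{2q}}\le\frac18\Tr N^{2q}$.
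\end{lemma}
\begin{proof}
We compute $N^qR$ by $q$ calls to Lemma~\ref{l:solve} with $\theta=0$, and $z$ from one such sketch. Since $sI\preceq N\preceq I$, accuracy $\xi s^q/\mathrm{poly}(d)$ per call gives $bR$ up to error $\xi/100$. This error changes the objective by at most $\xi s/25$ on $\{\|x\|_F\le2\}$. One more call then implements Line 3. The total time is $\tO(nd)$.

We have $\ip\Sigma{\tx\tx^\top}\le4$, because $\Sigma\preceq I$. By (S2) and the choice of $t$, fewer than $\eps n$ good points have $e_i(\tx)>0$. By (S2) again, their weighted scores sum to at most $4\gamma$. So the calls to $\Down$ are valid.

Suppose a vector is returned. Then $2s\ip{bR}\tx\ge s/200$, so $\|\tx\|_F\ge1/800$. Also $\|\tx\|_{A(w)}^2+\sum_iw_ie_i(\tx)^2\le2s\ip{bR}\tx\le8s$. Using $\|\tx^\top X_i\|^2\le2e_i(\tx)^2+2t^2$ for $i\in B$,
\[\ip{I-M_G}{\tx\tx^\top}=\|\tx\|_{A(w)}^2+\ip{M_B}{\tx\tx^\top}\le16s+8\gamma=O(s)\|\tx\|_F^2 .\]
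By \eqref{eq:safe}, some normalized column has variance $1-O(s)$. The selection loses only $O(\gamma)$ more.

Otherwise, let $w'$ and $\theta\le s$ be the final values. Summing Lemma~\ref{l:key} over the loop,
\[\Phi(w',\theta)\le\frac s{200}+32\gamma+O(\xi s\log s^{-1})\le\frac s{64}.\]
The remaining penalty is at most $s\|x\|_F^2\le\|x\|_{A(w')}^2$. Therefore
\[\Phi(w',\theta)\ge\max_x\big\{2s\ip bx-2\|x\|_{A(w')}^2\big\}=\tfrac s2\ip{N(w')}{bb^\top}.\]
Hence $\ip{N(w')}{N^{2q}}\le z^2/32\le\frac18\Tr N^{2q}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fast}]
Apply $\Filter$ to the uniform weights with $Y=I$. Set $\ell=2\Tr M(w)\le4d\lambda_1$ and $s=1/(2C_2)$; the case $\ell=0$ is trivial. We maintain $M(w)\preceq(1-s)\ell I$, so that $\ell\ge\lambda_1$.

In each stage, divide the data by $\sqrt\ell$ and call Algorithm~\ref{alg:res} up to $3q+1$ times. Suppose no vector is returned. The matrix $N(w)$ decreases with $w$ in the Loewner order, and Lemma~\ref{l:trace} applies while $\|N\|\ge\frac12$. So we end with $\|N\|\le\frac12$, that is, $M(w)\preceq(1-2s)\ell I$, and we replace $\ell$ by $(1-s)\ell$. If a vector is returned, it has $u^\top\Sigma u\ge(1-C_2s)\ell$. We then stop if $s<2\cdot10^4\gamma$, and halve $s$ otherwise.

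The first value of $s$ is used in $O(\log d)$ stages. Each later value starts with $\ell\le(1+O(s))\lambda_1$, and so is used in $O(1)$ stages.
\end{proof}

\section{Robust low-rank approximation}\label{sec:k}

We now prove Theorem~\ref{thm:k}. Write $\mu_j$ for the eigenvalues of the current $M=M(w)$, and set
\[r=\lfloor\gamma k\rfloor,\qquad k'=k-\lfloor402\gamma k\rfloor .\]
We look for a level $\nu$ above which the eigenvectors of $M$ owe, on average, only an $O(\gamma)$ fraction of their variance to outliers. Those eigenvectors are kept. What remains has variance $O(\nu)$, and is handled by Proposition~\ref{p:fast}. Lemmas~\ref{l:prune}, \ref{l:split} and~\ref{l:pot} are proved in Appendix~\ref{app:k}. The first frees the runtime from the condition number.

\begin{lemma}\label{l:prune}
There is an explicit $K=\mathrm{poly}(nd)$ such that, in time $\tO(ndk)$, one can find safe $w$ with the following property. Either $\operatorname{rank}M\le k$, or $x^\top Mx\le Kx^\top(\Sigma+\lambda_{k+1-r}I)x$ for all $x$ in a subspace $\mathcal V$ of codimension at most $r$.
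\end{lemma}

Let $p$ be the least odd integer with $2^{-p}d\le\gamma$, and put $\eta=1/(4p)$ and $\zeta=\eta\gamma/d$. For a level $\nu>0$ define
\[h(x)=\frac{x^p}{x^p+\nu^p},\qquad\phi(x)=\int_0^x\frac{h(y)}y\,dy,\qquad\Psi(M)=\Tr\phi(M).\]
Note that $0\le\phi'\le1/\nu$, and that $\Psi$ is monotone in the Loewner order.

\begin{lemma}\label{l:split}
If $\mu_{k+1}\le8\nu$, then in time $\tO(ndk)$ one can compute the following.
\begin{enumerate}
\item[(a)] A projector $P$ of rank at most $k$ such that $\tM:=PMP+P^\perp MP^\perp+\frac12\zeta\nu I$ satisfies $M\preceq\tM\preceq M+\zeta\nu I$. The eigenvalues of $\tM$ are at least $32\nu$ on the range of $P$, and at most $64\nu$ on its kernel.
\item[(b)] Scores $a_i=X_i^\top\widehat YX_i$, with $\widehat Y\succeq0$, such that $X_i^\top YX_i\le a_i\le2X_i^\top YX_i$ for $Y:=\phi'(\tM)$.
\end{enumerate}
\end{lemma}

\subsection{A certificate}

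We measure the contamination above level $\nu$ by
\[E:=\ip{\tM-\Sigma}Y=\ip{I-W}{h(\tM)},\qquad\text{where }W:=\tM^{-1/2}\Sigma\tM^{-1/2}\preceq I.\]

\begin{lemma}\label{l:cert}
If $w$ is safe and the projector $P$ of Lemma~\ref{l:split} has rank $j$, then
\[\|\Sigma\|_{(k)}\le\ip\Sigma P+\|P^\perp\Sigma P^\perp\|_{(k-j)}+O(\nu E).\]
\end{lemma}
\begin{proof}
Use blocks $1$ and $2$ for the range and kernel of $P$. Let $\tau=32\nu$ and $\beta=\Tr(I-W_{11})\le2E$. Since $\lambda_{k+1}(\tM)\le9\nu$ and $\tM_{11}\succeq\tau I$, we have $\sigma:=\lambda_{k-j+1}(\Sigma_{22})\le\lambda_{k-j+1}(\tM_{22})\le\tau/3$.

Let $\Pi$ be an optimal rank-$k$ projector for $\Sigma$, and let $Z=I-\Pi_{11}$. Then $\Pi_{12}\Pi_{21}=Z-Z^2\preceq Z$ and $\Tr\Pi_{22}=k-j+\Tr Z$. As $0\preceq\Pi_{22}\preceq I$, it follows that $\ip{\Sigma_{22}}{\Pi_{22}}\le\|\Sigma_{22}\|_{(k-j)}+\sigma\Tr Z$. So
\begin{equation}\label{eq:blocks}
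\|\Sigma\|_{(k)}-\Tr\Sigma_{11}-\|\Sigma_{22}\|_{(k-j)}\le\ip{\tfrac\tau3I-\Sigma_{11}}Z+2\ip{\Sigma_{12}}{\Pi_{12}}.
\end{equation}
From $W^2\preceq W$ we get $W_{12}W_{21}\preceq W_{11}(I-W_{11})$. Hence $W_{12}=W_{11}^{1/2}(I-W_{11})^{1/2}V$ for some $V$ with $\|V\|\le1$. By Cauchy--Schwarz and $\tM_{22}\preceq2\tau I$,
\[2\ip{\Sigma_{12}}{\Pi_{12}}=2\big\langle(I-W_{11})^{1/2}V\tM_{22}^{1/2},\,W_{11}^{1/2}\tM_{11}^{1/2}\Pi_{12}\big\rangle\le2\sqrt{2\tau\beta\ip{\Sigma_{11}}Z}\le\tfrac13\ip{\Sigma_{11}}Z+6\tau\beta .\]
If $\Sigma_{11}$ has $a$ eigenvalues below $\tau/2$, then $W_{11}$ has at least $a$ eigenvalues below $\frac12$, so $a\le2\beta$. Thus $\ip{\frac\tau3I-\frac23\Sigma_{11}}Z\le\tau\beta$, and \eqref{eq:blocks} is at most $7\tau\beta$.
\end{proof}

\subsection{Filtering at one level}

\begin{algorithm}[ht]
\caption{$\mathsf{LevelFilter}(w,\nu)$, for safe $w$ with $\mu_{k+1}\le8\nu$}\label{alg:level}
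\begin{algorithmic}[1]
\LOOP
\STATE Compute $P$ and the scores $a_i$ by Lemma~\ref{l:split}; let $w'$ be the output of $\Filter$ on them
\STATE $\hE\gets\sum_i(w_i-w_i')a_i+5\gamma\sum_iw_ia_i+\gamma$
\STATE If $\hE\le200\gamma k$, return $(w,P)$; otherwise $w\gets w-\eta(w-w')$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

In a given round of Algorithm~\ref{alg:level}, let $\Delta=M-M(w')$, $D=\ip\Delta Y$ and $H=\Tr h(\tM)$. We claim that
\begin{equation}\label{eq:Ehat}
E\le\hE\le2D+10\gamma H+\gamma .
\end{equation}
For the first inequality, write $\tM-\Sigma=(\tM-M)+\Delta+M_B(w')+(M_G(w')-\Sigma)$. By Lemma~\ref{l:filter} and \eqref{eq:safe}, the inner products of these terms with $Y$ are at most $\gamma$, $\sum_i(w_i-w_i')a_i$, $4\gamma\sum_iw_ia_i$ and $\gamma\sum_iw_ia_i$. The second inequality follows from $\ip MY\le H$.

To bound the number of rounds, we compare the progress of one step with the total progress available.

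\begin{lemma}\label{l:pot}
Let $N,N'\succ0$, $0\preceq\Delta\preceq N$ and $\kappa\in(0,1)$. Then
\begin{enumerate}
\item[(a)] $\Psi(N)-\Psi(N-\eta\Delta)\ge\frac\eta2\ip{\phi'(N)}\Delta$;
\item[(b)] $\Psi(N)-\Psi(N-(1-\kappa)\Delta)\le\ip{\phi'(N)}\Delta\log\kappa^{-1}$;
\item[(c)] $\Psi(N')-\Psi(N)\le\sum_j\big(\log\lambda_j(N^{-1/2}N'N^{-1/2})\big)_+$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:level}
Suppose the second alternative of Lemma~\ref{l:prune} holds and $\nu\ge4\lambda_{k'+1}$. Then Algorithm~\ref{alg:level} returns within $O(\log^3(nd))$ rounds, and at that time $\mu_{k+1}<2\nu$.
\end{lemma}
\begin{proof}
Eigenvalues of $\tM$ below $\nu/2$ contribute at most $\gamma$ to $H$. Compress $W$ to the span of the other eigenvectors. The compression has at most $k'$ eigenvalues above $\frac12$, so it is dominated by $\frac12(I+\Pi)$ for a projector $\Pi$ of rank at most $k'$. Thus $E\ge\frac12(H-\gamma-k')$, or
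\begin{equation}\label{eq:H}
H\le k'+2E+\gamma .
\end{equation}
On return, the number of eigenvalues of $\tM$ that are at least $2\nu$ is at most $H+\gamma\le k'+402\gamma k$. Being an integer, it is at most $k$. This proves the last claim.

By \eqref{eq:Ehat} and \eqref{eq:H}, $\hE\le4D+24\gamma k$. A round that does not return therefore has $D\ge\hE/5$. By Lemma~\ref{l:pot}(a),
\[\Psi(M-\eta\Delta)\le\Psi(\tM-\eta\Delta)\le\Psi(M)+\zeta d-\eta\hE/10\le\Psi(M)-\eta\hE/20 .\]

Let $\kappa=\zeta/(2K)$ and $T=\lceil100\eta^{-1}\log(e/\kappa)\rceil$. Fix a round, with matrices $M,\tM$ and value $\hE_0$. Suppose that none of the $T$ rounds starting there returns, and that all have $\hE\ge\hE_0/2$. The matrix $M^+$ reached after them satisfies
\begin{equation}\label{eq:drop}
\Psi(M)-\Psi(M^+)\ge\eta T\hE_0/40 .
\end{equation}
Also $M^+\succeq\Sigma$ and $M^+\succeq e^{-2\eta T}M$. Put $N=M^++\zeta\nu I$ and $N'=\Sigma+\kappa(\tM-\Sigma)$. Then $N'\preceq2e^{2\eta T}N$. On $\mathcal V$ we have the stronger bound $N'\preceq(1+\zeta)N$, because $\nu\ge\lambda_{k+1-r}$. By Lemma~\ref{l:pot}(b) and (c),
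\[\Psi(M)\le\Psi(\tM)\le\Psi(N')+\hE_0\log\kappa^{-1}\le\Psi(M^+)+2\zeta d+r(1+2\eta T)+\hE_0\log\kappa^{-1}.\]
Both $r$ and $\zeta d$ are at most $\hE_0/200$. So $\Psi(M)-\Psi(M^+)\le\eta T\hE_0/50$, contradicting \eqref{eq:drop}. Hence within $T$ rounds the algorithm returns or $\hE$ halves. Since $D\le H\le d$, we always have $\hE=O(d)$, and there are $O(\log(d/\gamma))$ halvings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Start with Lemma~\ref{l:prune}, whose conclusion persists as $w$ decreases. Let $\hat\mu_j\in[\mu_j,2\mu_j]$ denote the estimate of Fact~\ref{f:eig}. If $\hat\mu_{k+1}=0$, return a $k$-dimensional subspace containing the range of $M$. It has zero loss by \eqref{eq:safe}.

Otherwise let $\nu_0=4\hat\mu_{k'+1}>0$. By \eqref{eq:safe}, Lemma~\ref{l:prune} and the Courant--Fischer theorem,
\[4\lambda_{k'+1}\le\nu_0\le16K\lambda_{k'+1-r}.\]
For $\nu=2^{-i}\nu_0$, $i=0,\dots,\lceil\log_2(16K)\rceil$, check that $\hat\mu_{k+1}\le8\nu$ and run Algorithm~\ref{alg:level} on the current weights. Stop if the check fails or the round bound of Lemma~\ref{l:level} is exceeded. By that lemma and induction, every level $\nu\ge4\lambda_{k'+1}$ in this list is completed. So the last completed level exists and has $\nu\le8\lambda_{k'+1-r}$. Let $P$, of rank $j$, be its projector.

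Extend a basis of the range of $P$ by $k-j$ vectors, using deflation as in \cite{JKL24}. That is, obtain each from Proposition~\ref{p:fast}, applied in the orthogonal complement of the vectors chosen so far. By interlacing, the $i$th new vector has variance at least $(1-O(\gamma))\lambda_i(P^\perp\Sigma P^\perp)$, and these eigenvalues are at most $64\nu$. By Lemma~\ref{l:cert} and \eqref{eq:Ehat}, the loss is $O(\gamma k\nu)$. Finally $k'-r\ge k-\lfloor403\gamma k\rfloor$. The algorithm runs $\tO(1)$ rounds of cost $\tO(ndk)$, and makes at most $k$ calls of cost $\tO(nd)$.
\end{proof}

\section{Sharp dependence on the spectral gap}\label{sec:gap}

For $k=1$, Theorem~\ref{thm:k} gives a unit $u$ with $\loss(u)=O(\gamma\lambda_2)$. We now prove Theorem~\ref{thm:one} by adding one correction orthogonal to $u$. Put
\[Q=I-uu^\top,\qquad y_i=\ip{X_i}u,\qquad Z_i=QX_i,\qquad S=Q\Sigma Q,\qquad m=Q\Sigma u .\]
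Interlacing and $u^\top\Sigma u+\|S\|\le\lambda_1+\lambda_2$ give $\lambda_2\le\|S\|\le\lambda_2+\loss(u)$. So Proposition~\ref{p:fast}, applied to the $Z_i$, gives safe $w$ and $\ell=(1+O(\gamma))\lambda_2$ with $QM(w)Q\preceq\ell I$. Using the variance estimate of Lemma~\ref{l:filter}(b) along $u$, scale the data so that $1\le\lambda_1\le1+O(\gamma)$. Then $s:=1-\ell=g\pm O(\gamma)$.

If $s<\gamma^{1/8}$ or $\ell=0$, then $u$ already satisfies Theorem~\ref{thm:one}. So assume $s\ge\gamma^{1/8}$, in which case $s=\Theta(g+\eps)$. On $u^\perp$ let $A_\star=\lambda_1I-S\succeq sI$. For $z\perp u$,
\begin{equation}\label{eq:quad}
(u+z)^\top(\lambda_1I-\Sigma)(u+z)=\loss(u)-2\ip mz+\|z\|_{A_\star}^2=\|z-A_\star^{-1}m\|_{A_\star}^2 .
\end{equation}
The second equality holds because the minimum over $z$ is zero, the top eigenvector not being orthogonal to $u$. In particular $\|m\|_{A_\star^{-1}}^2=O(\gamma\ell)$. It remains to estimate $m$ and to invert $A_\star$.

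\begin{lemma}\label{l:cross}
In time $\tO(nd)$ one can find $\hat m\perp u$ with $\|\hat m-m\|_{A_\star^{-1}}^2=O(\eps\ell\log(e/s))$.
\end{lemma}
\begin{proof}
By (S2), for $j\ge\eps n$ the $j$th largest value of $y_i^2$ over $G$ is at most $2C_1\log(en/j)$. Let $t_0=2C_1\log(e/s^2)$ and $t_1=2C_1\log(e/\eps)$, and define
\[I_0=\{i:y_i^2\le t_0\},\qquad I_1=\{i:t_0<y_i^2\le t_1\}.\]
Fewer than $\eps n$ good points lie outside $I_0\cup I_1$, and fewer than $s^2n$ lie outside $I_0$. Let $V_i=y_iZ_i$ for $i\in I_1$, and $V_i=0$ otherwise. Group the good points by the rank of $y_i^2$, into the top $\eps n$ and then dyadic blocks. Applying (S2) to each group,
\[\frac1n\sum_{i\in G}V_iV_i^\top\preceq O(1)\sum_{j\ge0:\ 2^j\eps\le s^2}2^j\eps\log^2\Big(\frac e{2^j\eps}\Big)S\preceq\beta I,\qquad\beta:=Cs\ell .\]

We now apply a bounded-covariance filter, as in \cite{DHL19}, to $N=\sum_iw_iV_iV_i^\top$. A call to $\Down$ with scores $\|V_i\|^2$ gives $\|N\|\le2d\beta$. Next, use Fact~\ref{f:jl} to overestimate each $\|N^qV_i\|^2$, and $\Tr N^{2q}$, by a factor of at most $2$. With these scores, $\Down$ gives $\ip{N'}{N^{2q}}\le8\beta\Tr N^{2q}$. By Lemma~\ref{l:trace}, $O(q^2)$ repetitions give $\|N\|\le32\beta$.

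With the resulting weights, let $\hat m=\sum_{i\in I_0\cup I_1}w_iy_iZ_i$. We split $\hat m-m$ into three parts and bound their squared $A_\star^{-1}$-norms.
\begin{itemize}
\item By (S1), the good terms sum to $m+Q\Gamma u$ with $0\preceq\Gamma\preceq\gamma\Sigma$. The error contributes at most $\gamma^2\ell\lambda_1/s=O(\eps\ell)$.
\item On $u^\perp$ we have $QM_BQ\preceq\ell I-S\preceq\ell A_\star$. By Cauchy--Schwarz, the terms in $B\cap I_0$ contribute at most $\eps t_0\ell$.
\item By Cauchy--Schwarz, the terms in $B\cap I_1$ contribute at most $\eps\|N\|/s=O(\eps\ell)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $b=\hat m/s$ and $\rho=\|b\|$, so $\rho^2=O(\gamma\ell/s^2)$. Consider $F=F_{w,1,b}$ for the data $Z_i$ in $u^\perp$, with $t^2=\gamma\ell\rho^2/\eps$. Explicitly,
\[F(z)=2\ip{\hat m}z-\|z\|^2+\sum_iw_i\chi(\ip{Z_i}z),\qquad\chi(y)=y^2-(|y|-t)_+^2\in[0,\min(y^2,2t|y|)].\]
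Let $\|z\|\le\rho$. By (S2), fewer than $\eps n$ good points have $|\ip{Z_i}z|>t$. By (S1), the good terms then sum to between $z^\top Sz$ and $(1+\gamma)z^\top Sz$. By Cauchy--Schwarz, the bad terms sum to at most $2t\rho\sqrt{\eps\ell}\le2\sqrt\gamma\rho^2$.

So on this ball $F$ is within $O(\sqrt\gamma\rho^2)$ of $2\ip{\hat m}z-\|z\|_{A_\star}^2$. Both maximizers lie in the ball. Lemma~\ref{l:solve}, followed by projection onto the ball, therefore gives $\hat z$ with
\[\|\hat z-A_\star^{-1}\hat m\|_{A_\star}^2=O(\sqrt\gamma\rho^2)=O(\gamma^{5/4}\ell)=O(\eps\ell).\]
Return $(u+\hat z)/\|u+\hat z\|$. Since $\|u+\hat z\|\ge1$, Lemma~\ref{l:cross} and \eqref{eq:quad} bound its loss by $O(\eps\lambda_2\log(e/s))$.
\end{proof}

\section{Statistical query lower bounds}\label{sec:lb}

For a law $\mathcal A$ on $\R$ and a unit vector $v$, let $\mathcal P_v$ have law $\mathcal A$ along $v$ and be an independent standard Gaussian on $v^\perp$. Suppose $\mathcal A$ matches the first three moments of $\Nor(0,1)$, and let $\chi=\chi^2(\mathcal A,\Nor(0,1))$. Let $L_v$ be the density of $\mathcal P_v$ relative to $\Nor(0,I)$. By \cite[Lemma 3.4]{DKS17},
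\[\big|\E_{\Nor(0,I)}(L_v-1)(L_{v'}-1)\big|\le\chi\ip v{v'}^4 .\]
We need the following standard consequence, in dimension $d$ or $d-1$.

\begin{lemma}\label{l:sq}
Fix $\omega\in(0,\frac12)$. Suppose an algorithm makes at most $2^{d^{\omega/4}}$ queries to $\mathcal P_v$ with $\tau^2\ge2\chi d^{-2+\omega}$, and outputs $u$ with $\|u\|\le1$. Then for some $v$ and some valid answers, $\ip uv=o(1)$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Let $\rho=d^{-1/2+\omega/4}$. Draw $v$ uniformly from a set of $\exp(\Omega(d^{\omega/2}))$ unit vectors whose pairwise inner products are at most $\rho$ in magnitude; a random set has this property. Answer each query by its Gaussian expectation whenever that is valid. If that answer is invalid for $j$ of the vectors, Cauchy--Schwarz gives $j^2\tau^2\le\chi(j+j^2\rho^4)$, so $j\le d^2$. Thus, with probability $1-o(1)$, the output agrees with that of a run independent of $v$. For fixed $u$, if $j$ of the vectors have $\ip uv^2\ge2\rho$, their Gram matrix gives $2\rho j\le1+\rho j$. So $j\le1/\rho$.
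\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
\emph{Part (a), $g\le\teps/2$.} Choose random orthonormal $v,v'$. Draw $X\sim\Nor(0,I)$, and with probability $\eps$ add $\pm b_1v\pm b_2v'$ with independent signs. Take $b_1^2=\log\eps^{-1}$, and choose $b_2\in[0,b_1]$ to make the gap $g$. This law is $O(1)$-sub-Gaussian and within distance $\eps$ of $\Nor(0,I)$. Given $\Nor(0,I)$, any algorithm has output independent of $v,v'$, and hence loss $\teps-o(1)$, while $\lambda_2\le2$.

\emph{Part (a), $g>\teps/2$.} Let $\pi=g/2$, $t=\log(e/\pi)$, $\eps'=\eps/\pi\le\frac12$ and $\mu=\sqrt{\eps'}/2$. For $a>0$ and a uniform sign $\sigma$, define $X\in\R\times\R^{d-1}$ by
\[X=\begin{cases}\sigma(\sqrt a,Y),\quad Y\sim\Nor(0,I),&\text{with probability }1-\pi,\\ \sigma(\sqrt{at},Y),\quad Y\sim\Nor(\mu v,I-\frac12vv^\top),&\text{with probability }\pi.\end{cases}\]
The first coordinate $X^{(1)}$ has $\E\exp((X^{(1)})^2/a)\le2e$, and the remaining block has sub-Gaussian norm $O(1)$. Since $\Sigma\succeq\frac12\mathrm{diag}(a,I)$, the law is sub-Gaussian with an absolute constant $c$.

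The covariance is the identity off the plane spanned by $e_1$ and $(0,v)$. On that plane it is
\[\begin{pmatrix}a'&m\\m&1-\pi/2+\eps/4\end{pmatrix},\qquad a'=a(1+\pi\log\pi^{-1})\le2a,\qquad m^2=a\pi t\eps/4 .\]
By continuity, choose $a$ so that $\lambda_1=1/(1-g)$. The lower right entry is below $1$, so $\lambda_2=1$. The eigenvalue equation gives
\[\lambda_1-a'=\frac{m^2}{\lambda_1-1+\pi/2-\eps/4}\ge\frac{at\eps}{10\lambda_1}.\]
Either $a\ge\lambda_1/4$ or $a'\le\lambda_1/2$, and in both cases $\lambda_1-a'\ge t\eps/40$. Also $\lambda_1-1\ge g\ge t\eps/40$. So every unit vector with inner product $o(1)$ with $(0,v)$ has loss at least $t\eps/40-o(1)$.

It remains to hide $v$. We want a law with mass $1-\eps'$ at $\mu$ and first three moments $0,\frac12,0$. Its remaining part must have squared mean at most $1/(4\eps')$ and second moment at least $3/(8\eps')$. The required variance is thus positive, so a two-point law realizes the three required moments. Convolve the whole law with $\Nor(0,\frac12)$ to get $\mathcal A$. It matches three Gaussian moments, and $\chi$ is finite and independent of $d$. Drawing $Y$ from $\mathcal P_v$ in the second case changes the law of $X$ by at most $\pi\eps'=\eps$. A query to this corrupted law can be answered with one query to $\mathcal P_v$. Lemma~\ref{l:sq} completes the proof.

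\emph{Part (b).} We adapt the covariance instance of \cite{DKS17}. Let $\sigma^2=d^{-1.2}$ and $\mathcal D=\Nor(0,I-(1-\sigma^2)vv^\top)$. Take
\[\mathcal A=(1-\eps)\Nor(0,\sigma^2)+\tfrac\eps2\Nor(b,\sigma^2)+\tfrac\eps2\Nor(-b,\sigma^2),\qquad\eps b^2=1-\sigma^2 .\]
This matches three moments, and $\chi\le e^{1/\eps}/\sigma=O_\eps(d^{0.6})$. Apply Lemma~\ref{l:sq}, with $\omega=0.1$, to the unit normal $u$ of the output. The loss is $u^\top\Sigma u-\sigma^2=1-o(1)$, whereas $k\lambda_{k+1}\le d^{-0.2}$.
\end{proof}

\appendix

\section{Concentration and filters}\label{app:conc}

\begin{proof}[Proof of Lemma~\ref{l:stab}]
The empirical second moment of $m$ clean samples lies between $(1-t)\Sigma$ and $(1+t)\Sigma$, except with probability $\exp(O(d)-\Omega(m\min(t,t^2)))$ \cite[Appendix A.1]{JLT20}. Apply this with $t=C\log(en/m)$ to every subset of size $m\ge\eps n$ of the original samples. There are at most $e^{m\log(en/m)}$ subsets of size $m$, and $m\log(en/m)\ge\max(m,d+\log\delta^{-1})$. A union bound gives (S2), for all subsets of the original samples.

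Now apply the same inequality to the whole original sample, with $t=\teps$. For $v$ as in (S1), the missing weight is dominated by a convex combination of weights $\frac1n\mathbf 1_T$ with $|T|=3\eps n$. By (S2) it contributes $O(\teps)\Sigma$. So $\sum_Gv_iX_iX_i^\top$ lies between $(1-O(\teps))\Sigma$ and $(1+\teps)\Sigma$. Rescaling gives (S1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:filter}]
(a) Let $w_i(t)=w_i(1-ta_i)_+$, and take the least $t\ge0$ with $\sum_iw_i(t)a_i\le2\beta$. The sum is continuous and piecewise linear, so $t$ is found by sorting. At earlier times, mass is removed at total rate $\sum_{i:ta_i<1}w_ia_i>2\beta$, and from $G$ at rate at most $\beta$. So safety is preserved.

(b) Let $V=\ip\Sigma Y$, let $L$ be the $2\eps n$th largest score, and let $\sigma=\frac1n\sum_i\min(a_i,L)$. At least $\eps n$ good scores are at least $L$, so $\eps L\le\gamma V$ by (S2). At least $(1-3\eps)n$ good scores are at most $L$. Hence (S1) gives $V\le\sigma\le(1+\gamma)V+\eps L\le(1+2\gamma)V$. By (S2), $\sum_Gw_i(a_i-L)_+\le\gamma\sigma$. Applying (a) to these truncated scores gives $\sum_Bw_i'a_i\le\eps L+2\gamma\sigma\le4\gamma V$.
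\end{proof}

\section{Deferred proof from Section~\ref{sec:fast}}\label{app:fast}

\begin{proof}[Proof of Lemma~\ref{l:solve}]
We follow the variance-reduction argument of \cite{JZ13,GHJ16}. Let $f=-F/2$. Then
\[\nabla f(x)=x-sb-\sum_iw_iX_i\,\psi(x^\top X_i)^\top,\qquad\psi(y)=(1-\theta)y+\theta\,\mathrm{proj}(y),\]
where $\mathrm{proj}$ is the projection onto the ball of radius $t$. The map $\psi$ is $1$-Lipschitz and is the gradient of a convex function. The function $f$ is $s$-strongly convex because $A(w)\succeq sI$ and each $e_i^2$ is convex, and the formula shows that it is $1$-smooth. Since $\nabla f(0)=-sb$, the first two claims follow.

An epoch starts at a point $x_0$ and computes $\nabla f(x_0)$. Each step draws $i$ with probability $p_i=w_i\|X_i\|^2/\Tr M$ (the case $M=0$ is trivial), and moves $x$ to $x-\alpha v$, where $\alpha=s/(8d)$ and
\[v=\nabla f(x_0)+x-x_0-\frac{w_i}{p_i}X_i\big(\psi(x^\top X_i)-\psi(x_0^\top X_i)\big)^\top .\]
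The estimate $v$ is unbiased for $\nabla f(x)$, with variance at most $\Tr(M)\|x-x_0\|_M^2\le d\|x-x_0\|_F^2$. Therefore
\begin{align*}
\E\|x-\alpha v-x^\star\|_F^2&\le(1-2\alpha s+3d\alpha^2)\|x-x^\star\|_F^2+2d\alpha^2\|x_0-x^\star\|_F^2\\
&\le(1-\alpha s)\|x-x^\star\|_F^2+\tfrac{\alpha s}4\|x_0-x^\star\|_F^2 .
\end{align*}
After $\lceil16d/s^2\rceil=O(n)$ steps the expected squared distance has halved. An epoch costs $\tO(ndm)$. Start at $0$, repeat, and apply Markov's inequality.
\end{proof}

\section{Deferred proofs from Section~\ref{sec:k}}\label{app:k}

\begin{proof}[Proof of Lemma~\ref{l:prune}]
Start from uniform weights, and repeat the following trial $O(\log(nd/\delta))$ times. Sample $m=Ck$ indices uniformly with replacement. Let $S$ be the sum of their matrices $X_iX_i^\top$, and let $\sigma=\lambda_{k+1}(S)$. Apply $\Filter$ with $Y=(S+\sigma I)^{-1}$ if $\sigma>0$, and with the projector onto $\ker S$ otherwise. Each trial costs $\tO(ndk)$ and keeps $w$ safe. It suffices to show that one trial gives the conclusion with constant probability.

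For $v$ in the span of the top $k+1$ eigenvectors of $\Sigma$, let $T_v=\{i\in G:\ip{X_i}v^2\ge\frac12v^\top\Sigma v\}$. Fix a constant $\alpha$ with $C_1\alpha\log(e/\alpha)<\frac12$. By (S1) and (S2), $|T_v|\ge\alpha n$. The sets $T_v$ have VC dimension $O(k)$. By the $\varepsilon$-net theorem \cite{HW87}, $O(k\alpha^{-1}\log\alpha^{-1})$ uniform indices meet all of them with probability $0.9$. By Markov's inequality, with probability $0.9$ at most $\lfloor10\eps m\rfloor\le r$ sampled indices are bad. Assume both events hold.

Let $S_G$ be the good part of $S$. Then $S_G\preceq2mn\Sigma$ by (S1), and $v^\top S_Gv\ge\frac12v^\top\Sigma v$ for all $v$ as above. Hence $\frac12\lambda_{k+1}\le\sigma\le2mn\lambda_{k+1-r}$. Write any $x$ as $v+z$, with $z$ orthogonal to the top $k+1$ eigenvectors. Then
\[x^\top\Sigma x\le2\|v\|_{S_G}^2+\|z\|_\Sigma^2\le4\|x\|_{S_G}^2+(8mn+1)\lambda_{k+1}\|x\|^2 .\]
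So $\Sigma\preceq18mn(S+\sigma I)$. If $\sigma=0$, then $\ip\Sigma Y=0$, and filtering forces $\operatorname{rank}M\le\operatorname{rank}S\le k$. Otherwise filtering gives $\ip MY\le2\ip\Sigma Y\le36mnd$, so $M\preceq36mnd(S+\sigma I)$. Take $\mathcal V$ orthogonal to the sampled outliers, and $K=72m^2n^2d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:split}]
(a) Let $\tau=32\nu\ge4\mu_{k+1}$. Let $Q$ project onto the range of $M^j\Omega$ for a Gaussian $\Omega\in\R^{d\times k}$. Let $P$ project onto the eigenvectors of $QMQ$ with eigenvalue at least $\tau$.

In the eigenbasis of $M$, split $\Omega$ into its top $k$ rows $\Omega_1$ and the rest $\Omega_2$. With high probability $\Lambda:=\|\Omega_2\Omega_1^{-1}\|\le\mathrm{poly}(nd/\delta)$. An eigenvector of $M$ with eigenvalue $\mu_i>\tau/2$ is within $\Lambda(\mu_{k+1}/\mu_i)^j\le\Lambda2^{-j}\tau/\mu_i$ of the $i$th column of $\mu_i^{-j}M^j\Omega\Omega_1^{-1}$. Let $\Pi$ project onto these eigenvectors. For any $\omega=1/\mathrm{poly}(nd)$, a choice $j=\tO(1)$ gives $\|Q^\perp\Pi\|\le\omega$ and $\|Q^\perp M\Pi\|\le\omega\tau$.

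Let $z$ be a unit eigenvector of $QMQ$ with eigenvalue $a\ge\tau$, and let $z'=\Pi^\perp z$. Then $\|Q^\perp z'\|\le\omega$ and $\|Q^\perp Mz\|\le\omega\tau+\frac\tau2\|z'\|\le\tau$. So
\[a\|z'\|^2=\ip{z'}{Mz}-\ip{Q^\perp z'}{Q^\perp Mz}\le\tfrac\tau2\|z'\|^2+\omega\tau .\]
Thus $\|z'\|^2\le2\omega$, and $\|P^\perp Mz\|=\|Q^\perp Mz\|\le2\tau\sqrt\omega$. For small $\omega$ this gives $\|P^\perp MP\|\le2\tau\sqrt{k\omega}\le\zeta\nu/2$, and hence the Loewner bounds. Finally,
\[\|P^\perp MP^\perp\|\le\|(Q-P)M(Q-P)\|+\|Q^\perp MQ^\perp\|\le\tau+(\tfrac12+\omega)\tau,\]
so $\tM\preceq2\tau I$ on the kernel of $P$.

(b) On the range of $P$, compute $\sqrt{\phi'}(\tM)$ by eigendecomposition. For the kernel, write
\[\sqrt{\phi'(\nu x)}=\nu^{-1/2}x^{(p-1)/2}f(x)^p,\qquad f(x)=(1+x^p)^{-1/(2p)}.\]
On $[0,64]$, $f$ is $1$-Lipschitz and at least $\frac19$. Its Bernstein polynomial of degree $O(p^2)$ therefore has relative error at most $1/(100p)$. This gives a polynomial of degree $O(p^3)$ approximating $\sqrt{\phi'}$ within a factor $1\pm0.02$. Apply the resulting block operator to the columns of a sketch from Fact~\ref{f:jl} with $\xi=0.02$, obtaining a matrix $J$. Take $\widehat Y=\frac32JJ^\top$.
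\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:pot}]
The function $h$ is increasing and $h(x)/x^p$ is decreasing. So for $a>b>0$ we have $0\le h(a)-h(b)\le ph(a)(a-b)/a$. The divided difference of $\phi'$ equals $\frac{h(a)-h(b)}{a(a-b)}-\frac{h(b)}{ab}$, and hence
\[-\frac{h(a)+h(b)}{2ab}\le\phi'[a,b]\le p\,\frac{h(a)+h(b)}{ab}.\]
This extends to $a=b$ by continuity.

For $t\in[0,1)$, let $N_t=N-t\Delta$ have eigenvalues $a_i$, and let $f(t)=\ip{\phi'(N_t)}\Delta=-\frac d{dt}\Psi(N_t)$. In the eigenbasis of $N_t$, the Daleckii--Krein formula reads $f'(t)=-\sum_{i,j}\phi'[a_i,a_j]\Delta_{ij}^2$. Since $N_t\succeq(1-t)\Delta$,
\[\sum_{i,j}\frac{h(a_i)}{a_ia_j}\Delta_{ij}^2=\ip{\phi'(N_t)}{\Delta N_t^{-1}\Delta}\le\frac{f(t)}{1-t}.\]
Thus $-2pf(t)\le(1-t)f'(t)\le f(t)$, and so $(1-t)^{2p}f(0)\le f(t)\le f(0)/(1-t)$. Integrating gives (a) and (b).

For (c), raise to $1$ the eigenvalues of $N^{-1/2}N'N^{-1/2}$ that are below $1$, and conjugate back. The result $N''$ dominates both $N$ and $N'$. Both $\phi$ and $\log-\phi$ are nondecreasing. So $\Psi(N')-\Psi(N)\le\Psi(N'')-\Psi(N)\le\log\det N''-\log\det N$, which is the stated sum.
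\end{proof}

\end{document}
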